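\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Nonlinear stability of the peaked periodic wave]{\bf Nonlinear stability of the spectrally unstable\\ peaked periodic wave\\ in the reduced Ostrovsky equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The peaked periodic wave of the reduced Ostrovsky equations with quadratic and cubic nonlinearity is known to be spectrally unstable in $L^2$. We prove that it is nevertheless orbitally stable in $L^2$. The result holds for all entropy solutions, with no sign condition on the data, and for perturbations whose period is any multiple of the wave period. We also prove that the wave is nonlinearly unstable in $H^s$ for $\frac12\le s<\frac32$, and that $L^2$ perturbations of size $\delta$ can grow at the rate given by the spectrum until they reach the size $\delta^{3/4}$. The main tool is a two-point maximum principle, which shows that every entropy solution approaches an explicit compact set of Lipschitz profiles at the optimal rate $1/t$.
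\end{abstract}

\maketitle

\section{Introduction}

Long waves in a rotating fluid with negligible high-frequency dispersion are described by the reduced Ostrovsky equations
\begin{equation}\label{ost}
u_t+u^pu_x=\partial_x^{-1}u,\qquad p\in\{1,2\},
\end{equation}
which go back to \cite{Ostrov} for $p=1$. We consider solutions of period $L=2\pi N$, where $N\in\mathbb N$ is arbitrary. We write $\dot L^q_{\rm per}$ for the $L$-periodic functions in $L^q$ with zero mean, $\|\cdot\|_q$ for the norm over one period, and $\partial_x^{-1}$ for the primitive with zero mean.

Smooth solutions of \eqref{ost} may break in finite time \cite{LPS}. The threshold between breaking and global existence was identified in \cite{GHJ,GrP,JG} as the sign of $1-3u_{xx}$ for $p=1$ and of $1-2u_x^2$ for $p=2$. After breaking, solutions continue uniquely as entropy solutions with shocks \cite{CdR,CRR}.

Equation \eqref{ost} has a family of smooth $2\pi$-periodic traveling waves. They are spectrally stable with respect to co-periodic perturbations \cite{GP17}, and those of small amplitude are orbitally stable with respect to smooth subharmonic perturbations \cite{JP}. The family ends at the peaked wave $U_*(x-c_*t)$, whose profile is given for $z\in[-\pi,\pi]$ by \cite{Nik,Ostrov}
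\begin{equation}\label{peaked}
\begin{aligned}
&U_*(z)=\tfrac1{18}(3z^2-\pi^2), && c_*=\tfrac{\pi^2}{9}, && p=1,\\
&U_*(z)=\tfrac1{\sqrt2}\left(|z|-\tfrac\pi2\right), && c_*=\tfrac{\pi^2}{8}, && p=2.
\end{aligned}
\end{equation}

Geyer and Pelinovsky proved in \cite{GP19} that $U_*$ is linearly unstable for $p=1$. In \cite{GP20} they showed for both equations that the $L^2$ spectrum of the linearization at $U_*$ is the strip
\begin{equation}\label{strip}
|{\rm Re}\,\lambda|\le\gamma,\qquad \gamma=\tfrac\pi6\ \ (p=1),\qquad \gamma=\tfrac\pi4\ \ (p=2),
\end{equation}
and noted that the strip is the same for subharmonic perturbations. They left nonlinear instability as an open problem.

More is known for related models. Camassa--Holm peakons are orbitally stable in $H^1$ \cite{CS} and unstable in $W^{1,\infty}$ \cite{NP}, and a similar growth of gradients was found in \cite{NPW} for a local shallow water model. The closest relative of \eqref{ost} is the Degasperis--Procesi equation; for $p=1$, \eqref{ost} is a Galilean transform of its $\mu$-version \cite{LMT}. Degasperis--Procesi peakons are orbitally stable in $L^2$ under sign conditions on the momentum density \cite{KM,LL}. These conditions exclude shocks, so that the conservation laws remain valid. For \eqref{ost}, arbitrarily small perturbations of $U_*$ produce shocks, which dissipate the conserved quantities and may do so for all time.

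The purpose of this paper is to decide the nonlinear problem. We prove that {\em the peaked wave $U_*$ is orbitally stable in $L^2$ with respect to all co-periodic and subharmonic perturbations}, in spite of \eqref{strip}, and that {\em it is nonlinearly unstable in $H^s$ for $\frac12\le s<\frac32$}. We use the following standard notion of solution, where $f(u)=u^{p+1}/(p+1)$.

\begin{definition}
An entropy solution of \eqref{ost} is a function $u\in C([0,\infty);\dot L^1_{\rm per})$, bounded on bounded time intervals, such that
\begin{equation}\label{entropy}
\eta(u)_t+q(u)_x\le\eta'(u)\,\partial_x^{-1}u
\end{equation}
in distributions for every convex $\eta\in C^2(\R)$, where $q'=\eta'f'$.
\end{definition}

Let $Q(u)=\|u\|_2^2$, and let
\[
\K=\{w\in\dot L^\infty_{\rm per}:\ 1-3w''\ge0\}\ \ (p=1),\qquad
\K=\{w\in\dot L^\infty_{\rm per}:\ |w'|\le\tfrac1{\sqrt2}\}\ \ (p=2),
\]
with derivatives taken in distributions. A periodic function with $w''\le\frac13$ satisfies $|w'|\le L/6$. Thus, in both cases, $\K$ is a convex set of uniformly Lipschitz functions which is compact in $L^\infty$ and contains $U_*$. We write $\dist(u,\K)$ for the distance in $L^\infty$. Our main tool is the following result.

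\begin{theorem}\label{thm-attr}
There is a constant $C$, depending only on $L$, such that every entropy solution of \eqref{ost} satisfies
\begin{equation}\label{attr}
\dist(u(t),\K)\le\frac Ct,\qquad 0\le Q(u(t))-Q(u(s))\le\frac Ct,\qquad 1\le t\le s.
\end{equation}
If $u(0)\in\K$, then $u(t)\in\K$ for all $t\ge0$.
\end{theorem}

Stability is deduced as follows. The Floquet discriminant of the Lax operator for \eqref{ost} is not conserved in the presence of shocks, but its variation is controlled by the loss of $Q$. By Theorem \ref{thm-attr}, it is therefore almost constant for large times, uniformly over all solutions. Within $\K$, the discriminant determines $U_*$ up to translation. Spectral invariants have been used for stability in conservative problems before, for instance in \cite{KV}.

Section 2 states the main results. Theorems \ref{thm-attr}, \ref{thm-stab} and \ref{thm-instab} are proved in Sections 3, 4 and 5, respectively. The appendix recalls the construction of entropy solutions.

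\section{Main results}

Throughout, $C$ and $c$ denote positive constants that depend only on $L$. We use the viscous approximation
\begin{equation}\label{visc}
u_t+u^pu_x=\partial_x^{-1}u+\nu u_{xx},\qquad \nu>0.
\end{equation}
The following facts are standard; see \cite{CRR,Kr} and the appendix.

\begin{lemma}\label{lem-wp}
For every $u_0\in\dot L^\infty_{\rm per}$ there is a unique entropy solution with $u(0)=u_0$. The function $Q(u(t))$ is nonincreasing, and any two entropy solutions satisfy
\begin{equation}\label{L1}
\|u(t)-\tilde u(t)\|_1\le e^{Lt}\|u(0)-\tilde u(0)\|_1 .
\end{equation}
Lipschitz solutions are entropy solutions and conserve $Q$. The solution $u^\nu$ of \eqref{visc} whose initial value is the mollification of $u_0$ at scale $\nu$ is smooth and global. For every $T>0$, the functions $u^\nu$ are uniformly bounded on $[0,T]$ and converge to $u$ in $C([0,T];\dot L^1_{\rm per})$ as $\nu\to0$.
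\end{lemma}

\begin{definition}
The wave $U_*$ is orbitally stable in a norm $\|\cdot\|_X$ if for every $\varepsilon>0$ there is $\delta>0$ such that every entropy solution with $\|u(0)-U_*\|_X<\delta$ satisfies $\inf_a\|u(t)-U_*(\cdot-a)\|_X<\varepsilon$ for all $t\ge0$. Otherwise it is orbitally unstable.
\end{definition}

We write $d(u)=\inf_a\|u-U_*(\cdot-a)\|_2$. Our main results are the next two theorems.

\begin{theorem}\label{thm-stab}
Let $p\in\{1,2\}$ and $N\in\mathbb N$. The peaked wave \eqref{peaked} is orbitally stable in $\dot L^2_{\rm per}$.
\end{theorem}

\begin{theorem}\label{thm-instab}
Let $p\in\{1,2\}$ and $N\in\mathbb N$, and let $\gamma$ be given by \eqref{strip}.
\begin{enumerate}
\item[(a)] If $u(0)\notin\K$ and $T>\max\{1,C/\dist(u(0),\K)\}$, then
\[
\int_0^T\|u(t)\|_{H^{1/2}}^2\,dt=\infty .
\]
For every nonzero $v_0\in C^1\cap\dot L^\infty_{\rm per}$, at least one of $U_*\pm v_0$ lies outside $\K$. Hence $U_*$ is orbitally unstable in $W^{1,\infty}$ and in $H^s$ for $\frac12\le s<\frac32$.
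\item[(b)] For every small $\delta>0$ there is a solution with $u(0)\in\K$ and $\|u(0)-U_*\|_\infty\le C\delta$ such that
\[
d(u(t))\ge c\,\delta e^{\gamma t}\qquad\text{as long as}\qquad \delta e^{\gamma t}\le c\,\delta^{3/4}.
\]
\item[(c)] If $N=1$ and $u(0)\in\K$, then $d(u(t))\le C\,d(u(0))^{3/4}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (b) and (c) reconcile Theorem \ref{thm-stab} with \cite{GP20}. The growth rate at the edge of the strip \eqref{strip} does occur in the nonlinear equation, but only for a time of order $|\log\delta|$. The exponent $\frac34$ in (c) is optimal by (b). For data outside $\K$ our proof uses compactness and gives no rate. We do not know whether (c) extends to such data.
\end{remark}

\begin{remark}
Theorem \ref{thm-stab} requires no bound on $\|u(0)\|_\infty$. By \eqref{L1}, the flow extends continuously in $L^1$ to all data in $\dot L^2_{\rm per}$, and Theorem \ref{thm-stab} holds for these solutions by Fatou's lemma.
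\end{remark}

\begin{remark}
Theorem \ref{thm-attr} and part (a) show that a solution is Lipschitz for all time if and only if $u(0)\in\K$. This gives the criterion of \cite{GHJ,GrP,JG} for all bounded periodic data, with a bound on the breaking time. A sharp criterion for the Degasperis--Procesi equation on the line was recently obtained in \cite{LYY} by a different method.
\end{remark}

\begin{remark}
The rate in the first bound of \eqref{attr} is optimal. Let $\alpha=3/(t+t_0)$ with $t_0$ large, and let $\dot a=c_*+(p-1)\alpha^2/6$. Substitution shows that $(U_*+\alpha U_*')(x-a(t))$ is an entropy solution, and its jumps have size of order $1/t$. For $p=1$ this is the periodic shock-peakon; see \cite{LMT,Lu}.
\end{remark}

\section{Proof of Theorem \ref{thm-attr}}

For a smooth $u\in\dot L^\infty_{\rm per}$, set $m=1-3u''$ if $p=1$ and $m=1+\sqrt2u'$ if $p=2$. For real $x\le y$, define
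\[
Z[u](x,y)=\int_x^y(z-x)^{3-p}m(z)\,dz .
\]
With $l=y-x$, integration by parts gives
\begin{equation}\label{Z}
\begin{aligned}
Z[u](x,y)&=\tfrac13l^3-3l^2u'(y)+6\int_x^y[u(y)-u(z)]\,dz, && p=1,\\
Z[u](x,y)&=\tfrac12l^2+\sqrt2\int_x^y[u(y)-u(z)]\,dz, && p=2.
\end{aligned}
\end{equation}
In particular, $Z>0$ for large $l$. By periodicity, $Z$ attains its minimum. We put
\[
\omega(u)=-\min Z[u]\quad(p=1),\qquad \omega(u)=-\min_\pm\min Z[\pm u]\quad(p=2).
\]
Then $\omega(u)\ge0$, with equality if and only if $u\in\K$. The proof has four steps.

\subsection*{Step 1: The distance to $\K$.}

\begin{lemma}\label{lem-dist}
Let $u\in\dot L^\infty_{\rm per}$ be smooth. If $p=1$, assume also that $u'\le M:=L/2+2$. Then $\dist(u,\K)\le C\sqrt{\omega(u)}$.
\end{lemma}

\begin{proof}
We may assume that $\omega=\omega(u)>0$.

Let $p=1$. Put $g(z)=z^2/2-3u(z)$, so that $g''=m$, and let $\hat g$ be the largest convex minorant of $g$ on $\R$. Since $g(z+L)-g(z)$ is affine, $\hat g=z^2/2-3w$ with $w$ periodic. Moreover $1-3w''\ge0$, so $|w'|\le L/6$. Let $\sigma=\max(g-\hat g)>0$. Then $\sigma\le3(\max u-\min u)\le3LM$.

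The maximum is attained at a point $y$ of a bounded component $(a,b)$ of $\{g>\hat g\}$. On this component $\hat g$ equals an affine function $\ell$, whose slope is at most $a+L/2$. The function $G=g-\ell$ satisfies
\[
G(a)=0,\qquad G\le\sigma\ \text{ on }[a,y],\qquad G(y)=\sigma,\qquad G'(y)=0 .
\]
Let $C_1=1+3M+L/2+3LM$. On $[a-1,a]$ we have $G'\ge-C_1$, and hence $G(z)\le C_1(a-z)$. Take $x=a-\sigma/C_1\ge a-1$. Since $G''=m$,
\[
\omega\ge-Z(x,y)=2\int_x^y[\sigma-G(z)]\,dz\ge\frac{\sigma^2}{C_1}.
\]
Thus $0\le w-u\le C\sqrt\omega$. After subtracting its mean, $w$ belongs to $\K$.

Let $p=2$. Put $\rho=\sqrt\omega$ and $\xi(z)=z+\sqrt2u(z)$, so that $Z[u](x,y)=\int_x^y[\xi(y)-\xi(z)]\,dz$. The average $E(y)=\rho^{-1}\int_0^\infty e^{-r/\rho}u(y-r)\,dr$ satisfies $\rho E'=u-E$. By Fubini's theorem,
\[
\rho\pm\sqrt2\,[u(y)-E(y)]=\rho^{-2}\int_0^\infty e^{-l/\rho}Z[\pm u](y-l,y)\,dl\ge-\rho .
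\]
Hence $\sqrt2|u-E|\le2\rho$ and $\sqrt2|E'|\le2$, which gives $|\xi(x)-\xi(z)|\le4\rho+3|x-z|$.

Suppose that $\sigma:=\xi(x)-\xi(y)>4\rho$ for some $x<y$. Decreasing $y$, we may assume that $\xi\ge\xi(y)$ on $[x,y]$. On this interval,
\[
\xi(z)-\xi(y)\ge\big(\sigma-4\rho-3(z-x)\big)_+ ,
\]
so the right side vanishes at $z=y$. Integration gives $\rho^2\ge(\sigma-4\rho)^2/6$, and so $\sigma\le7\rho$. The same argument applies to $-u$. Therefore $|u(x)-u(y)|\le|x-y|/\sqrt2+5\rho$ for all $x,y$. The periodic function $w(x)=\inf_y[u(y)+|x-y|/\sqrt2]$ satisfies $|w'|\le1/\sqrt2$ and $0\le u-w\le5\rho$. We again subtract the mean.
\end{proof}

\subsection*{Step 2: A two-point maximum principle.}

In Steps 2 and 3, $u=u^\nu$ is a smooth solution of \eqref{visc} and $\omega(t)=\omega(u(t))$. For $p=2$ the equation is invariant under $u\mapsto-u$, so at any given time we may assume that $\omega=-\min Z[u]$. Differentiating \eqref{visc} in $x$, we find
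\begin{equation}\label{m}
\begin{aligned}
m_t+(um)_x+2u_xm&=\nu m_{xx}, && p=1,\\
m_t+(u^2m)_x-\sqrt2\,um&=\nu m_{xx}, && p=2.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-max}
The function $\omega(t)$ is locally Lipschitz and nonincreasing. For almost every $t$ with $\omega(t)>0$, any minimizer $(x,y)$ of $Z$ satisfies
\begin{equation}\label{max}
\omega'(t)\le-\frac1{4-p}\int_x^y\big[Z(x,z)+\omega(t)\big]\,dz .
\end{equation}
\end{lemma}

\begin{proof}
On bounded time intervals, the minimum of $Z$ may be taken over a fixed compact set, so $\omega$ is locally Lipschitz. Let $t>0$ be a point of differentiability. If $\omega(t)=0$, then $\omega'(t)=0$. Otherwise $x<y$ and $\omega'(t)=-\partial_tZ(x,y)$.

Write $r=z-x$ and $\Gamma(z)=\int_x^z(s-x)^{2-p}m(s)\,ds$. The conditions $\partial_yZ=\partial_xZ=0$ read
\[
m(y)=0,\qquad \Gamma(y)=0 .
\]
We multiply \eqref{m} by $r^{3-p}$ and integrate over $[x,y]$. The boundary terms from the transport part vanish. The viscous term contributes $\nu(\partial_x+\partial_y)^2Z$, which is nonnegative at a minimum.

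For $p=1$ we have $\Gamma=r^2/2+3[u(z)-u(x)-ru'(z)]$ and $d\Gamma=rm\,dz$. Hence
\[
\partial_tZ\ge2\int_x^y(u-ru')\,rm\,dz
=\int_x^y\Big(2u(x)+\tfrac23\Gamma-\tfrac13r^2\Big)\,d\Gamma=-\frac13\int_x^yr^3m\,dz .
\]
For $p=2$ we have $\Gamma=r+\sqrt2[u(z)-u(x)]$ and $d\Gamma=m\,dz$. Hence
\[
\partial_tZ\ge\int_x^y(u^2+\sqrt2\,ru)\,m\,dz
=\frac12\int_x^y\Big((\sqrt2u(x)+\Gamma)^2-r^2\Big)\,d\Gamma=-\frac12\int_x^yr^2m\,dz .
\]
In both cases we used $\Gamma(x)=\Gamma(y)=0$. Finally, since $\partial_zZ(x,z)=r^{3-p}m(z)$,
\[
-\int_x^yr^{4-p}m\,dz=\int_x^y[Z(x,z)-Z(x,y)]\,dz .
\]
This proves \eqref{max}. The integrand in \eqref{max} is nonnegative, so $\omega$ is nonincreasing.
\end{proof}

If $u_0\in\K$, then its mollifications belong to $\K$. Lemma \ref{lem-max} gives $u^\nu(t)\in\K$ for all $t$, and letting $\nu\to0$ proves the last claim of Theorem \ref{thm-attr}. By the equation, such solutions are Lipschitz in $(t,x)$.

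\subsection*{Step 3: Decay of $\omega$.}

For $p=1$ we need an Oleinik-type bound, as in \cite{CdR}. Let $\mu(t)=\max u_x(t,\cdot)$. Averaging $u(y)-u(z)\le\mu(y-z)$ over $z\in(y-L,y)$ gives $u\le L\mu/2$. The equation
\[
(u_x)_t+u(u_x)_x+u_x^2=u+\nu(u_x)_{xx}
\]
then yields $\mu'\le-\mu^2+L\mu/2$ almost everywhere. By comparison, $\mu(t)\le L/2+1/t$.

Thus Lemma \ref{lem-dist} applies for $t\ge\frac12$ and both values of $p$. Since $\K$ is uniformly Lipschitz, it gives $|u(z)-u(s)|\le C(\sqrt\omega+|z-s|)$. By \eqref{Z},
\[
Z(x,z)\ge-Cr(\sqrt\omega+r)\ge-\tfrac12\omega\qquad\text{for }0\le r=z-x\le c\sqrt\omega .
\]
In particular, if $\omega>0$, a minimizer has $y-x>c\sqrt\omega$. Now \eqref{max} gives $\omega'\le-c\,\omega^{3/2}$ for almost every $t\ge\frac12$, and so $\omega(t)\le C/t^2$ for $t\ge1$. By Lemma \ref{lem-dist},
\begin{equation}\label{attr-nu}
\dist(u^\nu(t),\K)\le C/t,\qquad \|u^\nu(t)\|_\infty\le C,\qquad t\ge1 .
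\end{equation}
The constants do not depend on $\nu$ or on the data. Since $\K$ is compact, both bounds pass to the entropy solution.

\subsection*{Step 4: The dissipation.}

We use the relative entropy method \cite{Da}. Let $u$ be an entropy solution and $t\ge1$. Choose $w(t)\in\K$ with $\|u(t)-w(t)\|_\infty\le C/t$, and let $w(s)\in\K$, $s\ge t$, be the Lipschitz solution with this initial value. We test the equation for $u$ with $w$. Since $\partial_x^{-1}$ is skew-symmetric and $\int w_x[f(w)-f'(w)w]\,dx=0$, we get
\[
\frac d{ds}\int uw\,dx=\int w_x\big[f(u)-f(w)-f'(w)(u-w)\big]\,dx .
\]
The functions $u$, $w$ and $w_x$ are bounded by $C$, and $Q(w)$ is constant. Hence $e(s)=\|u(s)-w(s)\|_2^2$ satisfies
\[
e(s)+\big[Q(u(t))-Q(u(s))\big]\le e(t)+C\int_t^se(\tau)\,d\tau .
\]
The bracket is nonnegative, so Gronwall's inequality gives
\[
Q(u(t))-Q(u(t+1))\le Ce(t)\le C/t^2 .
\]
Summing over $t,t+1,\dots$ completes the proof of Theorem \ref{thm-attr}.

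\section{Proof of Theorem \ref{thm-stab}}

\subsection*{Step 1: The Floquet discriminant.}

We use the Lax pairs of \eqref{ost}, see \cite{HW,SS}, in the following form. Let $u\in\dot L^\infty_{\rm per}$ be smooth and $\lambda\in\mathbb C\setminus\{0\}$. For $p=1$, set
\[
X=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda m&0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}u_x&-u&\frac1{3\lambda}\\[2pt] \frac13&0&-u\\[2pt] -\lambda um&\frac13&-u_x\end{pmatrix}.
\]
For $p=2$, with $m_\pm=1\pm\sqrt2u_x$, set
\[
X=\lambda\begin{pmatrix}0&m_+\\ m_-&0\end{pmatrix},\qquad
Y=-u^2X+\begin{pmatrix}\frac u{\sqrt2}&\frac1{4\lambda}\\[2pt] \frac1{4\lambda}&-\frac u{\sqrt2}\end{pmatrix}.
\]
Matrix multiplication and \eqref{m} with $\nu=0$ show that the variation of $X$ in the direction $-u^pu_x+\partial_x^{-1}u$ is $Y_x+[Y,X]$.

Let $\Psi$ be a fundamental matrix of $\Psi_x=X\Psi$, and let $\mathcal M(x)=\Psi(x+L)\Psi(x)^{-1}$. Then $\mathcal M_x=[X,\mathcal M]$, so $D(u,\lambda)=\tr\mathcal M(x)$ does not depend on $x$. A periodic variation $\delta X$ changes $D$ to first order by $\int_0^L\tr(\delta X\,\mathcal M)\,dx$. Since
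\[
\tr\big((Y_x+[Y,X])\mathcal M\big)=\partial_x\tr(Y\mathcal M),
\]
the derivative of $D$ in the direction $-u^pu_x+\partial_x^{-1}u$ is zero.

Next we remove the derivatives of $u$. Let $E_{ij}$ be the matrix units. For $p=1$, the substitution $\Psi=(I-3\lambda u_xE_{31})\Psi_1$ turns $X$ into $A_0+u_xA_1$, where
\[
A_0=E_{12}+E_{23}+\lambda E_{31},\qquad A_1=3\lambda(E_{32}-E_{21}).
\]
For $p=2$, the matrix $X$ already has this form, with $A_0=\lambda(E_{12}+E_{21})$ and $A_1=\sqrt2\lambda(E_{12}-E_{21})$. The further substitution $\Psi_1=e^{uA_1}\Psi_2$ gives
\begin{equation}\label{gauge}
\partial_x\Psi_2=A(u(x))\Psi_2,\qquad A(u)=e^{-uA_1}A_0e^{uA_1}.
\end{equation}
Both substitutions are periodic, so $D$ is the trace of the monodromy matrix of \eqref{gauge}. This defines $D(u,\lambda)$ for all $u\in\dot L^\infty_{\rm per}$. It is entire in $\lambda$ and invariant under translations of $u$. By Gronwall's inequality, $D(u_n,\lambda)\to D(u,\lambda)$ locally uniformly in $\lambda$ whenever $u_n$ is bounded in $L^\infty$ and converges to $u$ in $L^1$.

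\subsection*{Step 2: Almost conservation.}

\begin{lemma}\label{lem-D}
For each $\lambda\ne0$ there is a constant $C_\lambda$ such that every entropy solution satisfies
\[
|D(u(s),\lambda)-D(u(t),\lambda)|\le C_\lambda/t,\qquad 1\le t\le s .
\]
\end{lemma}

\begin{proof}
Let $u=u^\nu$, and let $\mathcal M(x)$ now be the monodromy matrix of \eqref{gauge} based at $x$. By Step 1, only the viscous term changes $D$:
\begin{align*}
\frac{dD}{dt}&=\nu\int_0^Lu_{xx}\tr\big(A'(u)\mathcal M\big)\,dx\\
&=-\nu\int_0^Lu_x\tr\big(u_xA''(u)\mathcal M+A'(u)[A(u),\mathcal M]\big)\,dx .
\end{align*}
By \eqref{attr-nu}, all these matrices are bounded by a constant $C_\lambda$ for $t\ge1$. Hence $|dD/dt|\le C_\lambda\nu(1+\|u_x\|_2^2)$. Since $dQ/dt=-2\nu\|u_x\|_2^2$, we obtain
\[
|D(u^\nu(s),\lambda)-D(u^\nu(t),\lambda)|\le C_\lambda\big[\nu(s-t)+Q(u^\nu(t))-Q(u^\nu(s))\big].
\]
Now let $\nu\to0$ and apply \eqref{attr}.
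\end{proof}

\subsection*{Step 3: The discriminant determines the peaked wave.}

\begin{lemma}\label{lem-rigid}
If $w\in\K$ and $D(w,\cdot)=D(U_*,\cdot)$, then $w$ is a translate of $U_*$.
\end{lemma}

\begin{proof}
Let $p=1$. Then $m=1-3w''$ is a nonnegative measure of mass $L$ on $\R/L\mathbb Z$. For smooth $w$, we expand the monodromy matrix of $X$ in powers of $\lambda$, as for the cubic string in \cite{LS}. The $(1,3)$ entry of $e^{l(E_{12}+E_{23})}$ is $l^2/2$, so $D=3+\sum_{n\ge1}D_n\lambda^n$ with
\begin{equation}\label{Dn}
D_n=\frac1{n!}\int\prod_{j=1}^n\frac{l_j^2}2\;dm(x_1)\cdots dm(x_n).
\end{equation}
Here the integral is over $(\R/L\mathbb Z)^n$, and $l_1,\dots,l_n$ are the lengths of the arcs into which $x_1,\dots,x_n$ cut the circle. The integrand is continuous, so \eqref{Dn} extends to all $w\in\K$ by mollification.

The integrand is positive exactly when the points are distinct. Thus $D_n>0$ if and only if the support of $m$ has at least $n$ points. For $U_*$, the measure $m$ consists of $N$ equidistant atoms of mass $2\pi$, so $D_{N+1}=0<D_N$. It follows that for $w$, too, the measure $m$ consists of exactly $N$ atoms. If $m_j$ are their masses and $l_j$ the gaps between them, then
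\[
D_N=\prod_{j=1}^N\frac{m_jl_j^2}2,\qquad \sum_jm_j=\sum_jl_j=2\pi N .
\]
By the inequality of arithmetic and geometric means, $D_N$ takes the same value as for $U_*$ only if $m_j=l_j=2\pi$ for all $j$.

Let $p=2$. Then $m_\pm\ge0$, $m_++m_-=2$ and $\int m_\pm\,dx=L$. Since $w$ is Lipschitz, we may expand directly: $D=2+\sum_{n\ge1}D_n\lambda^{2n}$, where
\[
D_n=\sum_\pm\int_{0<x_1<\dots<x_{2n}<L}m_\pm(x_1)m_\mp(x_2)\cdots m_\pm(x_{2n-1})m_\mp(x_{2n})\,dx_1\cdots dx_{2n}.
\]
Let $S_\pm$ be the supports of the measures $m_\pm\,dx$. Then $D_n>0$ if and only if there are $2n$ distinct points on the circle which, in cyclic order, belong alternately to $S_+$ and $S_-$. For $U_*$, and hence for $w$, we have $D_{N+1}=0<D_N$.

Take such a chain of $2N$ points for $w$, and consider the open arc from a point of the chain in $S_+$ to the next one. In this arc no point of $S_-$ precedes a point of $S_+$, for otherwise the chain could be extended. So the arc splits into a first part where $m_-=0$ and a second part where $m_+=0$, either of which may be empty. The other arcs are treated in the same way. Hence the circle consists of $2N$ intervals on which $w'$ equals $1/\sqrt2$ and $-1/\sqrt2$ alternately. If $l_j$ are their lengths, then $D_N=\prod_{j=1}^{2N}(2l_j)$ and $\sum_jl_j=2\pi N$. The inequality of the means gives $l_j=\pi$ for all $j$.
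\end{proof}

\subsection*{Step 4: Conclusion.}

Suppose that Theorem \ref{thm-stab} fails. Then there are $\varepsilon>0$, entropy solutions $u_n$ and times $t_n$ with $\|u_n(0)-U_*\|_2\to0$ and $d(u_n(t_n))\ge\varepsilon$. Let $U(t)=U_*(\cdot-c_*t)$. By Lemma \ref{lem-wp},
\begin{align*}
\|u_n(t)-U(t)\|_2^2&=Q(u_n(t))-Q(U_*)-2\int[u_n(t)-U(t)]\,U(t)\,dx\\
&\le Q(u_n(0))-Q(U_*)+Ce^{Lt}\|u_n(0)-U_*\|_1 .
\end{align*}
The right side tends to zero locally uniformly in $t$, so $t_n\to\infty$. By \eqref{attr}, a subsequence of $u_n(t_n)$ converges in $L^\infty$ to some $w\in\K$, and $d(w)\ge\varepsilon$.

Fix $\lambda\neq0$ and $T\ge1$. The sequence $u_n(T)$ is bounded in $L^\infty$ and converges to $U(T)$ in $L^1$. Applying Lemma \ref{lem-D} on $[T,t_n]$ and letting $n\to\infty$, we get
\[
|D(w,\lambda)-D(U_*,\lambda)|\le C_\lambda/T .
\]
As $T$ is arbitrary, $D(w,\cdot)=D(U_*,\cdot)$. Lemma \ref{lem-rigid} gives $d(w)=0$, a contradiction. This proves Theorem \ref{thm-stab}.

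\section{Proof of Theorem \ref{thm-instab}}

\subsection*{Step 1: Wave breaking.}

Suppose that $u\in L^2(0,T;H^{1/2})$ for some $T\ge1$. We first show that \eqref{entropy} is an equality on $(0,T)$, by the commutator argument of \cite{CET}. Let a subscript $r$ denote mollification in $x$ at scale $r$. Then
\[
\partial_tu_r+f(u_r)_x=\partial_x^{-1}u_r-\partial_x[f(u)_r-f(u_r)].
\]
Multiply by $\eta'(u_r)\varphi$, where $\varphi$ is a test function. Since $u$ is bounded, $\partial_xu_r=O(1/r)$. So the last term contributes at most a constant times
\[
\int_0^T r^{-1}\sup_{|h|\le r}\|u(t,\cdot+h)-u(t,\cdot)\|_2^2\,dt .
\]
The integrand is bounded by $C\|u(t)\|^2_{H^{1/2}}$ and tends to zero for almost every $t$. Dominated convergence gives equality in \eqref{entropy}.

Consequently $u(T-t,-x)$ is also an entropy solution on $[0,T]$. Its value at $t=T$ is $u(0,-x)$, and $\K$ is invariant under reflection. Theorem \ref{thm-attr} gives $\dist(u(0),\K)\le C/T$, which proves the first claim of (a).

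Suppose next that both $U_*\pm v_0$ belong to $\K$. For $p=1$ this forces $v_0''=0$ between the peaks, and for $p=2$ it forces $v_0'=0$. In both cases, a function $v_0\in C^1$ with zero mean must vanish. Taking $v_0$ smooth and small completes the proof of (a).

\subsection*{Step 2: Exponential growth.}

It suffices to construct $2\pi$-periodic solutions. Let $h(l)=l(2\pi-l)/6$ for $p=1$ and $h(l)=l(\pi-l)/2$ for $p=2$, so that $h'(0)=2\gamma$. Consider the system
\begin{equation}\label{ode}
\dot l=-(1-2\theta)h(l),\qquad \dot\theta=\tfrac2p\,\theta(1-\theta)h'(l),\qquad l(0)=1,\quad\theta(0)=\delta .
\end{equation}
It conserves $\theta(1-\theta)h(l)^{2/p}$. Write $\asymp$ for equality up to bounded factors. As long as $\theta\le\frac14$, we have $\dot l\asymp-l$ and $\theta\asymp\delta l^{-2/p}$. Fix a large constant $\Lambda$, and let $\delta$ be small. Then $\theta<\frac14$ and $\pi\theta\le l^{\,p-1}$ up to the time $T_\delta$ at which $l=\Lambda\sqrt\delta$. On $[0,T_\delta]$ we have $\dot l/l=-2\gamma+O(l+\theta)$, and $\int_0^{T_\delta}(l+\theta)\,dt\le C$. Therefore
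\begin{equation}\label{asymp}
l\asymp e^{-2\gamma t},\qquad \theta\asymp\delta l^{-2/p},\qquad e^{\gamma T_\delta}\asymp\delta^{-1/4}.
\end{equation}
In the constructions below, $\dot a=u(t,a)^p$ with $a(0)=\pi$, and $R=u_t+u^pu_x-\partial_x^{-1}u$ is the residual, which has zero mean.

For $p=1$, let $\Phi=U_*(\cdot+\pi)$, so that $\Phi=c_*-h$ on $[0,2\pi]$. We take the two-peakon (compare \cite{LMT})
\[
u=(1-\theta)\Phi(x-a)+\theta\Phi(x-a-l).
\]
Between the corners, $u_{xx}=\frac13$ and so $R_{xx}=0$. The residual is $C^1$ across a corner if the corner moves with speed $u$ and the jump of the slope satisfies $\frac d{dt}[u_x]=-[u_x^2]$. At $a$ and $a+l$, respectively:
\begin{itemize}
\item the values of $u$ are $c_*-\theta h(l)$ and $c_*-(1-\theta)h(l)$;
\item the jumps of $u_x$ are $-\frac{2\pi}3(1-\theta)$ and $-\frac{2\pi}3\theta$;
\item the means of the one-sided slopes are $\theta h'(l)$ and $-(1-\theta)h'(l)$.
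\end{itemize}
So the conditions at the corners are exactly \eqref{ode}, and $R=0$.

Let $V$ be any translate of $U_*$. One of the two corners of $u$ is at distance at least $l/2$ from the corners of $V$. On the interval of radius $l/2$ around it, $u-V$ is piecewise affine with a single jump of slope, of size at least $2\pi\theta/3$. Hence $d(u)\ge c\,\theta l^{3/2}$.

For $p=2$, put $k=1/\sqrt2$ and $b=\pi\theta$. Let $u$ be the continuous function of zero mean with slopes $-k,k,-k,k$ on consecutive intervals of lengths $l,b,\pi-l,\pi-b$, starting at $a$. Between the corners $R_x=u(2u_x^2-1)=0$, and $R$ is continuous across a corner if the corner moves with speed $u^2$. The zero mean gives $\sqrt2u(a)=\pi/2-b+lb/\pi$, from which
\begin{gather*}
u(a+l)^2-u(a)^2=-(1-2\theta)h(l),\\
u(a+l+b)^2-u(a+l)^2=u(a+b+\pi)^2-u(a)^2=b(1-\theta)h'(l).
\end{gather*}
By \eqref{ode}, all four corners move with speed $u^2$, and $R=0$.

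A translate $V$ of $U_*$ has at most one corner in $J=[a,a+2l+b]$, since $2l+b\le3<\pi$. So $V+kx$ is constant on one subinterval of $J$ and has slope $2k$ on the rest. On the first and last subintervals of $J$ of length $l$, the function $u+kx$ takes two constant values that differ by $2kb$. On one of these subintervals, therefore, $|u-V|\ge kb/2$ outside a set of measure $b/2\le l/2$. Hence $d(u)\ge c\,\theta l^{1/2}$.

In both cases $u(0)\in\K$ and $\|u(0)-U_*\|_\infty\le C\delta$. By \eqref{asymp},
\[
d(u(t))\ge c\,\delta l^{-1/2}\ge c\,\delta e^{\gamma t}\qquad\text{on }[0,T_\delta].
\]
This proves (b).

\subsection*{Step 3: Saturation of the growth.}

Let $N=1$ and $w\in\K$. Let $V$ be a translate of $U_*$ closest to $w$ in $L^2$, and put $v=w-V$ and $\alpha=-\int vV\,dx$. Then $v$ is orthogonal to $V'$, so
\begin{equation}\label{orth}
\|v\|_2\le\|v-\beta V'\|_2\quad\text{for all }\beta\in\R,\qquad Q(U_*)-Q(w)=2\alpha-\|v\|_2^2 .
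\end{equation}
We claim that $\alpha\ge0$ and $\|v\|_2\le C\alpha^{3/4}$.

For $p=1$ we may assume that $V=\Phi$. Then $w=\frac1{2\pi}\int_{(-\pi,\pi]}\Phi(\cdot-y)\,dm(y)$, where $m=1-3w''\ge0$ has mass $2\pi$. Hence
\[
\alpha=\frac1{4\pi}\int\|\Phi(\cdot-y)-\Phi\|_2^2\,dm(y)\ge c\int y^2\,dm(y).
\]
Since $\Phi'$ has bounded variation, $\|\Phi(\cdot-y)-\Phi+y\Phi'\|_2\le C|y|^{3/2}$. By \eqref{orth} and H\"older's inequality, $\|v\|_2\le C\int|y|^{3/2}dm\le C\alpha^{3/4}$.

For $p=2$ we have $v'=-\varrho\sign V'$ with $0\le\varrho\le\sqrt2$. Let $y^*$ be the corner of $V$ nearest to $y$. The traveling wave equation $\partial_x^{-1}V=(V^2-c_*)V'$ gives
\[
\alpha=\frac1{\sqrt2}\int\varrho\,(c_*-V^2)\,dy\ge c\int\varrho(y)\,|y-y^*|\,dy .
\]
Let $\Sigma$ be the sawtooth function of zero mean with $\Sigma'=\delta_0-\frac1{2\pi}$, so that $v=\int v'(y)\Sigma(\cdot-y)\,dy$. The function $\int v'(y)\Sigma(\cdot-y^*)\,dy$ has zero mean and is constant between the two corners of $V$. It is therefore a multiple of $V'$. By \eqref{orth} and Minkowski's inequality,
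\[
\|v\|_2\le C\int\varrho(y)|y-y^*|^{1/2}\,dy\le C\alpha^{3/4},
\]
where the last bound follows by splitting the integral at $|y-y^*|=\sqrt\alpha$. The claim is proved.

Now let $u(0)\in\K$ and $\delta=d(u(0))$. Since $\K$ is bounded, we may assume that $\delta$ is small. We have $u(t)\in\K$ and $Q(U_*)-Q(u(t))=Q(U_*)-Q(u(0))\le C\delta$. The claim and \eqref{orth} give
\[
d(u(t))^{4/3}\le C\delta+C\,d(u(t))^2 .
\]
By Theorem \ref{thm-stab}, $d(u(t))$ is small uniformly in $t$, so the last term can be absorbed. This proves (c) and completes the proof of Theorem \ref{thm-instab}.

\appendix
\section*{Appendix: Proof of Lemma \ref{lem-wp}}

We recall the classical argument. It rests on the skew-symmetry of $\partial_x^{-1}$ and the bound $\|\partial_x^{-1}v\|_\infty\le\|v\|_1$. Smooth solutions of \eqref{visc} keep zero mean and satisfy $dQ/dt=-2\nu\|u_x\|_2^2$. The maximum principle gives
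\[
\|u^\nu(t)\|_\infty\le\|u_0\|_\infty+t\sqrt L\,\|u_0\|_2 ,
\]
so these solutions are global. For two solutions of \eqref{visc}, the $L^1$ contraction estimate with a source term reads
\[
\|u(t)-\tilde u(t)\|_1\le\|u(0)-\tilde u(0)\|_1+\int_0^t\|\partial_x^{-1}(u-\tilde u)(s)\|_1\,ds .
\]
The same estimate holds for two entropy solutions by Kru\v zkov's doubling of variables \cite{CRR,Kr}. Gronwall's inequality gives \eqref{L1} in both cases, and hence uniqueness.

Applied to translates of $u^\nu$, the bound \eqref{L1} gives a modulus of continuity in $x$, measured in $L^1$, which is uniform in $\nu$ on $[0,T]$. The equation bounds $u^\nu_t$ in $H^{-2}$. So the family $u^\nu$ is precompact in $C([0,T];\dot L^1_{\rm per})$ as $\nu\to0$. Every limit point satisfies \eqref{entropy}, and by uniqueness the whole family converges. Taking $\eta(u)=u^2$ in \eqref{entropy} shows that $Q$ is nonincreasing. For Lipschitz solutions, the chain rule gives equality in \eqref{entropy}. \qed

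\end{document}
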